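\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert_{2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The entropic Kneser--Poulsen theorem by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aishwarya and Li proved that applying a $1$-Lipschitz map to a random vector
before adding Gaussian noise does not increase any R\'enyi entropy of the sum.
We give a short and elementary proof, which needs no moment assumption. The
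largest possible violation of the inequality at most doubles when the
signal-to-noise ratio is doubled. For weak signals it vanishes to first order
in that ratio, because contractions do not increase variance. Hence there is
no violation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many inequalities for the volume of Minkowski sums have companions for the
entropy of independent sums, with Gaussian vectors in the role of Euclidean
balls. The standard example, pointed out by Costa and Cover
\cite{CostaCover84}, pairs the Brunn--Minkowski inequality with the Entropy
Power inequality. This note concerns the companion of the following problem.

\begin{con}[Kneser--Poulsen, \cite{Kneser55,Poulsen54}]\label{con: kp}
If $K\subseteq\R^n$ is compact and $T:K\to\R^n$ is $1$-Lipschitz, then for
every Euclidean ball $\ball$,
\[
\vol(T[K]+\ball)\le\vol(K+\ball).
\]
\end{con}

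Csik\'os \cite{Csikos98} proved this for continuous contractions, that is,
when the points can be moved to their images without any distance increasing
on the way. Bezdek and Connelly \cite{BezdekConnelly02} settled the planar
case by carrying out such a motion in a larger space. See \cite{ABPR26} for
recent progress in higher dimensions.

The entropic problem was posed in \cite[Question 1]{AALMZ23}, and Aishwarya
and Li \cite{AishwaryaLi24} solved it for Gaussian noise. Their proof, like the
later one in \cite{AishwaryaLi26}, follows the geometric strategy of passing
through continuous contractions. We show that this passage is unnecessary: the
theorem reduces to the fact that a contraction does not increase variance.

\subsubsection*{Some notation and definitions}
We write $Z,Z'$ for standard Gaussian vectors in $\R^n$, independent of each
other and of the vectors to which they are added, and $g$ for their density.
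The density of a random vector $Y$ is $f_Y$. If $Y'$ is an independent copy of
a bounded random vector $Y$, then
\begin{equation}\label{eq: var}
\Var(Y):=\E\norm{Y-\E Y}^2=\tfrac12\,\E\norm{Y-Y'}^2 .
\end{equation}

\begin{definition}
For $\alpha\in(0,1)\cup(1,\infty)$, the R\'enyi entropy of order $\alpha$ of a
random vector $Y$ with density $f$ is
\[
h_\alpha(Y)=h_\alpha(f)=\frac{1}{1-\alpha}\log\int f^\alpha\dd x .
\]
The remaining orders are $h_0(f)=\log\vol\{f>0\}$,
$h_1(f)=-\int f\log f\dd x$ and $h_\infty(f)=-\log\Vert f\Vert_\infty$.
\end{definition}

Directly from the definition, $h_\alpha$ is invariant under isometries, is
additive over independent components, and satisfies
$h_\alpha(\lambda Y)=h_\alpha(Y)+n\log\lambda$ for $\R^n$-valued $Y$ and
$\lambda>0$.

\subsection{The main result}

\begin{thm}[Aishwarya--Li]\label{thm: main}
Let $X$ be any random vector in $\R^n$, and let $T:\R^n\to\R^n$ be
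$1$-Lipschitz. For all $s>0$ and all $\alpha\in[0,\infty]$,
\[
h_\alpha(X+\sqrt s\,Z)\ge h_\alpha(T(X)+\sqrt s\,Z).
\]
Both sides are well defined in $(-\infty,+\infty]$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.5]{AishwaryaLi24}, except that $\E\norm{X}<\infty$ is
assumed there when $\alpha<1$. The version without that assumption follows
from \cite[Theorem 1.3]{AishwaryaLi26}, so our contribution is the proof. The
case $\alpha=1$ is the entropic Kneser--Poulsen theorem, from which
\cite{AishwaryaLi24} derives its results on channel capacity and entropy
power.
\end{rem}

The proof in \cite{AishwaryaLi24} lifts $T$ to a continuous contraction in
$\R^{2n}$ and finds a velocity field for the resulting curve of convolved
measures. It shows, using an extension theorem of Minty, that this field has
nonpositive divergence, integrates the field to a volume-contracting flow, and
concludes by majorisation. The proof in \cite{AishwaryaLi26} keeps the lift,
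and replaces the velocity field by a representation formula for the change of
an internal energy $\int U(f)\dd x$ under a continuous contraction.

The proof below has no contracting motion, no transport or majorisation, and
no integration by parts. Its ingredients are one Taylor expansion, one rotation
and Tonelli's theorem. It relies on the homogeneity of $f\mapsto f^\alpha$, so
it bypasses, and does not reprove, the results for general energies in
\cite[Theorem 1.6]{AishwaryaLi24} and \cite{AishwaryaLi26}.

\subsection{Plan of proof of the main result}
Let $\Delta(t)$ be the supremum of $h_\alpha(tT(X)+Z)-h_\alpha(tX+Z)$ over all
$X$ with values in a fixed ball. For small $t$ these entropies are governed by
variances (Proposition \ref{prop: weak}), which gives $\Delta(t)\le Ct^3$.
Next, one observation of $X$ at amplitude $\sqrt2\,t$ is equivalent to two
observations at amplitude $t$, and $T$ can be removed from these one at a time.
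This gives $\Delta(\sqrt2\,t)\le2\Delta(t)$ (Proposition \ref{prop: doubling}).
Together the two bounds force $\Delta\le0$. Unbounded $X$ and the orders
$0,1,\infty$ are dealt with at the end of Section \ref{sec: proof}.

Each ingredient has a precedent. Splitting a Gaussian channel into weak
channels, whose information is proportional to a variance to first order, is
the idea behind the incremental-channel proof of the I-MMSE formula by Guo,
Shamai and Verd\'u \cite{GSV05}. Their low signal-to-noise lemma is the Shannon
analogue of Proposition \ref{prop: weak}. Exchanging one observation while
conditioning on the other is how one shows that the ``more capable'' order on
channels tensorises \cite[Problem 6.18]{CsiszarKorner11}; a version for Shannon
entropy with additive errors is in \cite{KougangYombiHazla24}. The rotation is
familiar from the doubling arguments of Lieb \cite{Lieb90} and of Geng and Nair
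\cite{GengNair14}. To our knowledge these ideas have not previously been
combined to prove Theorem \ref{thm: main}.

\section{Preparation: weak signals, repeated observations}\label{sec: prep}

In this section we fix $\alpha\in(0,1)\cup(1,\infty)$ and a ball
$K=\{x\in\R^n:\norm{x}\le R\}$. The letter $C$ and the constants implied by
$O(\cdot)$ depend only on $n$, $\alpha$ and $R$, and may change from line to
line.

For any random vector $Y$ and $t\ge0$,
\begin{equation}\label{eq: density}
f_{tY+Z}(x)=\E\,g(x-tY)=g(x)\,\E\,e^{t\langle x,Y\rangle-t^2\norm{Y}^2/2}.
\end{equation}
If $Y$ is $K$-valued, the last expectation lies between
$e^{-tR\norm{x}-t^2R^2/2}$ and $e^{tR\norm{x}}$. Thus, for each $t$, the
entropy $h_\alpha(tY+Z)$ is finite and bounded uniformly over such $Y$. The
same applies to bounded vectors in $\R^{2n}$, so every entropy in this section
is finite.

\begin{prop}\label{prop: weak}
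As $t\downarrow0$, uniformly over $K$-valued random vectors $Y$,
\[
h_\alpha(tY+Z)=h_\alpha(Z)+\frac{t^2}{2}\Var(Y)+O(t^3).
\]
\end{prop}

\begin{proof}
After a translation, $\E Y=0$ and $\norm{Y}\le2R$. Fix $x$, and let $u(t)$ be
the last expectation in \eqref{eq: density}. Then
\[
u(0)=1,\qquad u'(0)=0,\qquad u''(0)=\E\langle x,Y\rangle^2-\Var(Y).
\]
Since $Y$ is bounded, each of $u,\,1/u,\,|u'|,\,|u''|,\,|u'''|$ is at most
$Ce^{C\norm{x}}$ for $t\in[0,1]$. By the chain rule, $|(u^\alpha)'''|$ obeys a
bound of the same form. Taylor's theorem therefore gives
\[
\frac{f_{tY+Z}(x)^\alpha}{g(x)^\alpha}=u(t)^\alpha
=1+\frac{\alpha t^2}{2}\Big(\E\langle x,Y\rangle^2-\Var(Y)\Big)
+O\big(t^3e^{C\norm{x}}\big).
\]
Integrate this against $g^\alpha/\int g^\alpha$, which is the centred Gaussian
density with covariance $\alpha^{-1}I$. The term $\E\langle x,Y\rangle^2$
integrates to $\Var(Y)/\alpha$, so
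\[
\frac{\int f_{tY+Z}^\alpha\dd x}{\int g^\alpha\dd x}
=1+(1-\alpha)\frac{t^2}{2}\Var(Y)+O(t^3).
\]
Take logarithms and divide by $1-\alpha$.
\end{proof}

The second proposition makes no use of a Lipschitz condition.

\begin{prop}\label{prop: doubling}
For a Borel map $T:K\to K$ and $t>0$, set
\[
\Delta(t)=\sup_X\big[h_\alpha(tT(X)+Z)-h_\alpha(tX+Z)\big],
\]
where $X$ ranges over all $K$-valued random vectors. Then
$\Delta(\sqrt2\,t)\le2\Delta(t)$.
\end{prop}

\begin{proof}
Let $X$ be $K$-valued, and let $W$ be either $tX+Z'$ or $tT(X)+Z'$. Let $X_w$
have the conditional law of $X$ given $W=w$. Since $Z$ is independent of
$(X,W)$, the pair $(tX+Z,W)$ has density $f_{tX_w+Z}(x)f_W(w)$. By Tonelli's
theorem,
\[
h_\alpha(tX+Z,\,W)=\frac{1}{1-\alpha}\log
\int e^{(1-\alpha)h_\alpha(tX_w+Z)}f_W(w)^\alpha\dd w .
\]
The same formula holds, for the same $W$, with $T(X)$ and $T(X_w)$ in place of
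$X$ and $X_w$. Each $X_w$ is again $K$-valued, so
$h_\alpha(tT(X_w)+Z)\le h_\alpha(tX_w+Z)+\Delta(t)$. For either sign of
$1-\alpha$, the right side of the formula is increasing in the entropy that
appears in the exponent. Hence
\[
h_\alpha(tT(X)+Z,\,W)\le h_\alpha(tX+Z,\,W)+\Delta(t).
\]
Apply this to the first component and then, by symmetry, to the second:
\begin{equation}\label{eq: twoswaps}
\begin{split}
h_\alpha\big(tT(X)+Z,\ tT(X)+Z'\big)
&\le h_\alpha\big(tX+Z,\ tT(X)+Z'\big)+\Delta(t)\\
&\le h_\alpha\big(tX+Z,\ tX+Z'\big)+2\Delta(t).
\end{split}
\end{equation}
The rotation $(x,y)\mapsto\frac{1}{\sqrt2}(x+y,\,y-x)$ of $\R^{2n}$ preserves
the law of $(Z,Z')$ and sends $(tY,tY)$ to $(\sqrt2\,tY,0)$. Therefore
\[
h_\alpha(tY+Z,\ tY+Z')=h_\alpha(\sqrt2\,tY+Z)+h_\alpha(Z').
\]
Using this with $Y=T(X)$ and $Y=X$ at the two ends of \eqref{eq: twoswaps}, we
obtain
\[
h_\alpha(\sqrt2\,tT(X)+Z)\le h_\alpha(\sqrt2\,tX+Z)+2\Delta(t).\qedhere
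\]
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By translation invariance we may assume $T(0)=0$. After scaling by
$t=1/\sqrt s$, the inequality to be proved reads
\begin{equation}\label{eq: goal}
h_\alpha(tT(X)+Z)\le h_\alpha(tX+Z).
\end{equation}

Suppose first that $\alpha\in(0,1)\cup(1,\infty)$ and that $X$ takes values in
a ball $K$ centred at the origin. Then $T$ maps $K$ into itself, and
\eqref{eq: var} shows that $\Var(T(Y))\le\Var(Y)$ for every $K$-valued $Y$. By
Proposition \ref{prop: weak}, $\Delta(\varepsilon)\le C\varepsilon^3$ for all
sufficiently small $\varepsilon>0$. Applying Proposition \ref{prop: doubling}
$2k$ times, we get for all large $k$
\[
\Delta(t)\le4^k\,\Delta(2^{-k}t)\le Ct^3\,2^{-k}.
\]
Thus $\Delta(t)\le0$, which proves \eqref{eq: goal} in this case.

Now let $X$ be arbitrary, with $\alpha$ as before. For large $R$, let $X_R$ be
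$X$ conditioned on the event $\{\norm{X}\le R\}$, and let $p_R$ be the
probability of that event. As $R\to\infty$ we have $p_R\to1$ and
\[
p_R\,f_{tX_R+Z}(x)=\E\big[g(x-tX)\ind_{\{\norm{X}\le R\}}\big]
\ \uparrow\ f_{tX+Z}(x).
\]
By monotone convergence, $h_\alpha(tX_R+Z)\to h_\alpha(tX+Z)$, whether or not
the limit is finite. In the same way
$h_\alpha(tT(X_R)+Z)\to h_\alpha(tT(X)+Z)$. So \eqref{eq: goal} passes from
$X_R$ to $X$.

It remains to treat $\alpha\in\{0,1,\infty\}$. Let $f$ be the density of either
$tX+Z$ or $tT(X)+Z$. Then $0<f<1$ everywhere, so $h_\alpha(f)$ exists in
$[0,\infty]$ for every order, and $h_0(f)=+\infty$. This settles $\alpha=0$. As
$\alpha\to\infty$ we have $\Vert f\Vert_\alpha\to\Vert f\Vert_\infty$, and so
$h_\alpha(f)\to h_\infty(f)$. As $\alpha\downarrow1$, monotone convergence
gives $m_\alpha:=\int f^\alpha\dd x\uparrow1$ and
\[
\frac{1-m_\alpha}{\alpha-1}=\int f\,\frac{1-f^{\alpha-1}}{\alpha-1}\dd x
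\ \uparrow\ -\int f\log f\dd x .
\]
Since $-\log m_\alpha\sim1-m_\alpha$, it follows that $h_\alpha(f)\to h_1(f)$.
Taking these two limits in \eqref{eq: goal} completes the proof.
\end{proof}

\end{document}
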